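\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sex}{\mathsf{ex}}
\newcommand{\slim}{\mathsf{lim}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cl}[1]{\lVert #1\rVert}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title{Closure Ordinals of Monadic Inductions on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{infinite trees, monadic second-order logic, closure ordinals, two-way $\mu$-calculus}

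\begin{abstract}
We study the number of steps that a monadic induction, defined in monadic
second-order logic, can take on labelled infinite trees. We prove that the
supremum over all trees is either below $\omega^\omega$ or equal to $\omega_1$,
and that one can decide which case holds. It follows that the countable closure
ordinals of the two-way modal $\mu$-calculus are exactly the ordinals below
$\omega^\omega$.
\end{abstract}

\maketitle

\section{Introduction}

A least fixed point is reached from below by a transfinite iteration, whose
length measures how much recursion the definition uses. If we fix the formula
and let the structure vary, the supremum of these lengths is called the
\emph{closure ordinal} of the formula. To ask whether it is finite is the
classical boundedness problem. Blumensath, Otto and Weyer~\cite{BOW14} proved
this problem decidable for monadic second-order logic ($\MSO$) over trees.
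Our subject is the case where the closure ordinal is infinite.

Most of what is known concerns the modal $\mu$-calculus.
Czarnecki~\cite{Cza10} realised every ordinal below~$\omega^2$ and asked whether
there are other countable closure ordinals. Gouveia and Santocanale~\cite{GS19}
realised~$\omega_1$. Afshari, Barlucchi and Leigh~\cite{ABL25}, correcting and
extending~\cite{AL13}, proved that countable closure ordinals are
below~$\omega^2$ when the recursion variables do not occur inside further fixed
points. Niwi\'nski, Parys and Skrzypczak~\cite{NPS26} derived an effective version
of this bound from a dichotomy for the ranks of well-founded sets in the binary
tree. In all these results, the stage at which a vertex enters the fixed point
depends only on the subtree below it.

The situation changes when the formula may also look upwards. Milanese and
Venema~\cite{MV19} showed that every ordinal below~$\omega^\omega$ is a closure
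ordinal of the \emph{two-way} $\mu$-calculus, which has backward modalities.
This leaves open the two-way form of Czarnecki's question: is there a countable
closure ordinal greater than or equal to~$\omega^\omega$? As far as we know, no
countable upper bound has been published.

We show that the answer is no, and that the reason is not specific to modal
logic. The closure ordinal of \emph{every} monadic $\MSO$-induction on labelled
binary trees is either below~$\omega^\omega$ or equal to~$\omega_1$, and it is
decidable which (Theorem~\ref{thm:main}). There is no restriction on where the
formula looks or on its quantifier structure, and the bound is optimal. The
result carries over to countable structures of bounded tree-width.

The method has a parallel in the theory of regular tree algebras. To show that the
syntactic congruence is a congruence, Blumensath~\cite{Blu20} presents an
argument of Boja\'nczyk and Klin. Parts of a tree are replaced by finite
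profiles, several automata are run side by side in an Automaton--Pathfinder
game, and the B\"uchi--Landweber Theorem reduces an infinite process to a finite
one. Our proof has similar ingredients, with the stages of an induction as the infinite
process. The additional step is to find profiles for subtrees that the induction
leaves and re-enters again and again. Such profiles exist at the stages
$\omega^n$, and this is where the bound~$\omega^\omega$ comes from.

Section~\ref{sec:ind} states the main theorem. Section~\ref{sec:clock} introduces
one-way automata with a clock and analyses them by a game. In
Section~\ref{sec:walk} we describe the stages of an induction by two-way automata
and show how to localise them to a subtree. These two parts are combined in
Section~\ref{sec:dich}, and Section~\ref{sec:appl} contains the applications.

\subsection*{Sources of ideas}
Besides the players' names and the appeal to finite memory, which are as
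in~\cite{Blu20}, we borrow the following. Letting one player select a set of
transitions, and reading off a bound from the size of his memory, is taken from
Boja\'nczyk~\cite{Boj15}. Treating limit ordinals by a thread that keeps
launching other threads is due to Skrzypczak and Walukiewicz~\cite{SW16} and
to~\cite{NPS26}. Summarising a two-way computation by its possible exits is
standard, see~\cite{Var98}. The indecomposability of~$\omega^n$ was used by
Delhomm\'e~\cite{Del04} to bound the automatic ordinals.

\section{Monadic inductions}\label{sec:ind}

A \emph{tree} over a finite alphabet~$\Sigma$ is a function
$t:\{0,1\}^*\to\Sigma$. Its root is~$\varepsilon$, the depth of a vertex~$v$
is~$|v|$, and $t|_v$ is the subtree at~$v$. We interpret $\MSO$ over trees with
the two successor relations and a predicate for each letter.

\begin{defi}
An \emph{induction} is an $\MSO$-formula $\varphi(X,x)$ in which the set
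variable~$X$ occurs only positively. Its \emph{stages} on a tree~$t$ are
\[
  \varphi_t^\alpha := \bigcup_{\beta<\alpha}
     \{\, v \mid t\models\varphi(\varphi_t^\beta,v) \,\}\,.
\]
Their union $\varphi_t^\infty$ is the least fixed point of~$\varphi$. Let
$\cl\varphi_t$ be the least~$\alpha$ with $\varphi_t^\alpha=\varphi_t^\infty$.
The \emph{closure ordinal} of~$\varphi$ is $\cl\varphi:=\sup_t\cl\varphi_t$.
\end{defi}

Trees are countable, so $\cl\varphi_t<\omega_1$ and $\cl\varphi\le\omega_1$.
We have $\cl\varphi>\alpha$ exactly when some tree has a vertex in
$\varphi_t^\infty\setminus\varphi_t^\alpha$. To take the supremum only over the
models of a sentence~$\chi$, one can replace $\varphi$ by $\varphi\land\chi$.

\begin{exa}\label{ex:values}
(a) Order the set $(0^*1)^n$ by putting $u\prec v$ if there is a word~$w$ such
that $w1$ is a prefix of~$u$ and $w0$ is a prefix of~$v$. This is a definable
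well-order of type~$\omega^n$. For $\alpha<\omega^n$, its initial segment~$L$ of
type~$\alpha$ is definable as well. The induction
\[
  x\in L\ \land\ \forall y\,(y\prec x\to y\in X)
\]
has closure ordinal~$\alpha$.

(b) Let $\varphi$ say that every proper descendant of~$x$ with label~$a$ belongs
to~$X$. If $\Sigma$ has a second letter, the vertices labelled~$a$ can form a
well-founded set of any countable rank. Hence $\cl\varphi=\omega_1$.
\end{exa}

Our main result says that these examples exhaust the possible values.

\begin{thm}\label{thm:main}
Every induction~$\varphi$ satisfies $\cl\varphi<\omega^\omega$ or
$\cl\varphi=\omega_1$. It is decidable which case holds. In the first case, one
can compute a number~$n$ with $\cl\varphi\le\omega^n$.
\end{thm}

A sequence of priorities is \emph{accepting} if the least priority occurring
infinitely often is even, and \emph{rejecting} otherwise. The proof uses three
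classical results, all of which can be found in~\cite{Tho97}.
\begin{itemize}
\item Every $\MSO$-definable set of trees is recognised by a nondeterministic
  parity automaton, which can be computed from the formula.
\item In a parity game, each player has one positional strategy that wins from
  all positions of his winning region, and the two regions cover the arena.
\item In a game on a finite arena with an $\omega$-regular winning condition, one
  of the players has a finite-memory winning strategy. The winner and the
  strategy can be computed (the B\"uchi--Landweber Theorem~\cite{BL69}).
\end{itemize}

\section{Clocked automata}\label{sec:clock}

We begin with automata that only move downwards. Some of their moves are marked,
and a marked move uses up time. We will compare a semantics where time is a
natural number with one where it is an ordinal.

\begin{defi}
A \emph{clocked automaton} $\calB=\tup{S,\Gamma,\delta,I}$ has a finite set~$S$ of
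states, a finite alphabet~$\Gamma$, and a set $I\subseteq S$ of initial states.
For $s\in S$ and $a\in\Gamma$, the transition $\delta(s,a)$ is a positive boolean
combination of \emph{atoms}, possibly $\top$ or~$\bot$. There are two kinds of
atoms:
\begin{itemize}
\item \emph{unmarked} atoms $\tup{i,s',k}$ with direction $i\in\{0,1\}$, target
  $s'\in S$ and priority $k<\omega$;
\item \emph{marked} atoms $\tup{i,s'}^*$ with direction~$i$, target~$s'$ and
  priority~$0$.
\end{itemize}
\end{defi}

The finite semantics on a tree~$t$ is a parity game between Verifier and
Falsifier. Its positions are triples $\tup{v,s,n}$ with $n<\omega$. Verifier
chooses a set of atoms satisfying $\delta(s,t(v))$, and Falsifier chooses an atom
in this set. A player who cannot choose loses. Suppose the atom has
direction~$i$ and target~$s'$. If it is unmarked, the game continues at
$\tup{vi,s',n}$. If it is marked, the game continues at $\tup{vi,s',n-1}$, unless
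$n=0$, in which case Verifier wins. Verifier wins an infinite play if the
priorities of the chosen atoms form an accepting sequence. The tree is
\emph{$N$-accepted} if Verifier wins from $\tup{\varepsilon,s,N}$ for every
$s\in I$.

For the ordinal semantics we have to say how much time is left after a marked
move. Given a countable ordinal~$\alpha$, fix an enumeration $\xi_0,\xi_1,\dots$
of the ordinals $\le\alpha$, with $\xi_0=0$ and repetitions allowed. For
$0<\tau\le\alpha$ and $d<\omega$, set
\[
  \tau[d]:=\max\,\{\,\xi_n \mid n\le d,\ \xi_n<\tau\,\}\,.
\]
Then $\tau[d]<\tau$, and
\begin{equation}\label{eq:cofinal}
  \xi_n<\tau \text{ and } n\le d \quad\text{imply}\quad \xi_n\le\tau[d]\,.
\end{equation}

\begin{defi}
An \emph{$\alpha$-run} of~$\calB$ on~$t$ consists of a set of pairs $\tup{v,s}$,
called \emph{threads}, and, for each thread, a \emph{clock} $\tau(v,s)\le\alpha$
and a set $A(v,s)$ of atoms satisfying $\delta(s,t(v))$. We require the
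following.
\begin{enumerate}
\item[(R1)] For $s\in I$, the pair $\tup{\varepsilon,s}$ is a thread with
  clock~$\alpha$.
\item[(R2)] If $\tup{i,s',k}\in A(v,s)$, then $\tup{vi,s'}$ is a thread with
  clock at least $\tau(v,s)$.
\item[(R3)] If $\tup{i,s'}^*\in A(v,s)$ and $\tau:=\tau(v,s)>0$, then
  $\tup{vi,s'}$ is a thread with clock at least $\tau[\,|v|\,]$.
\item[(R4)] If $\tup{v_n,s_n}_{n<\omega}$ is a sequence of threads and each
  $e_n\in A(v_n,s_n)$ is an atom leading to $\tup{v_{n+1},s_{n+1}}$, then the
  priorities of $e_0,e_1,\dots$ form an accepting sequence.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:clock}
Every clocked automaton satisfies at least one of the following statements.
\begin{enumerate}
\item[(a)] There is a number~$N$ such that no tree is $N$-accepted.
\item[(b)] For every countable ordinal~$\alpha$, some tree has an $\alpha$-run.
\end{enumerate}
There is an algorithm that selects a statement which holds and, if it
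selects~\textup{(a)}, computes~$N$.
\end{thm}

The proof uses a game $\calG(\calB)$ in which \emph{Automaton} builds a tree for
several states at once, while \emph{Pathfinder} chooses a branch and decides
which moves to follow. A position is a set $T\subseteq S$, initially~$I$. In each
round,
\begin{itemize}
\item Automaton chooses a letter~$a$ and, for every $s\in T$, a set~$A_s$ of atoms
  satisfying $\delta(s,a)$ (he loses if he cannot);
\item Pathfinder chooses a direction~$i$ and a subset~$J$ of
  \[
    F:=\{\,\tup{s,e}\mid s\in T,\ e\in A_s \text{ has direction } i\,\}\,.
  \]
\end{itemize}
The next position is the set of targets of the atoms occurring in~$J$.

Let $F_n$ and~$J_n$ be the sets of round~$n$. A \emph{trace} is a sequence of
pairs $\tup{s_n,e_n}\in F_n$, indexed by an interval of rounds, such that
$s_{n+1}$ is the target of~$e_n$. It is \emph{followed} if all its pairs lie in
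the respective sets~$J_n$. Pathfinder wins an infinite play if
\begin{itemize}
\item no followed trace contains infinitely many marked atoms, and
\item some infinite trace, followed or not, has a rejecting sequence of
  priorities.
\end{itemize}
The existence of a trace of either kind can be checked by a nondeterministic
B\"uchi automaton, so the winning condition is $\omega$-regular. By the
B\"uchi--Landweber Theorem, Theorem~\ref{thm:clock} follows from the next two
lemmas.

\begin{lem}
Suppose that Pathfinder has a finite-memory winning strategy, and let $m$ be the
number of pairs consisting of a position and a memory state. Then no tree is
$N$-accepted for $N:=m\,|S|+1$.
\end{lem}

\begin{proof}
In a play consistent with the strategy, every followed trace contains fewer
than~$N$ marked atoms. Otherwise there are rounds $n<n'$ that start with the same
position and memory state, and such that $s_n=s_{n'}$ and $e_n$ is marked.
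Automaton can then repeat his moves from rounds $n,\dots,n'-1$ forever. This
produces a followed trace with infinitely many marked atoms, and Pathfinder
loses.

Now suppose that $t$ is $N$-accepted. Fix a positional strategy~$\sigma$ for
Verifier that wins on his whole winning region. Let $b(v,s)$ be the largest
$n\le N$ such that he wins from $\tup{v,s,n}$, if there is one. Automaton plays
along~$t$. When the directions chosen so far spell the vertex~$v$, he chooses the
letter~$t(v)$ and the sets
\[
  A_s:=\sigma\bigl(v,s,b(v,s)\bigr)\,.
\]
If $b(v,s)\ge1$ and $e\in A_s$ has direction~$i$ and target~$s'$, then
\begin{equation}\label{eq:budget}
  b(vi,s')\ge
  \begin{cases}
    b(v,s)   &\text{if $e$ is unmarked,}\\
    b(v,s)-1 &\text{if $e$ is marked.}
  \end{cases}
\end{equation}
Initially $b=N$ on all of~$I$. Every state of a later position is reached by a
followed trace starting in the first round, and this trace has fewer than~$N$
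marked atoms. By induction on the rounds, $b(v,s)$ is therefore defined and
positive for all states~$s$ of the current position. So Automaton can always
move, and \eqref{eq:budget} holds along all traces.

Consider an infinite trace. If it has infinitely many marked atoms, the
priority~$0$ occurs infinitely often. Otherwise $b$ is eventually non-decreasing
along it, and hence eventually constant. From that point on, the trace is a play
consistent with~$\sigma$ that starts in Verifier's winning region. In both cases
the trace is accepting. Thus Pathfinder loses, a contradiction.
\end{proof}

\begin{lem}
If Automaton has a winning strategy then, for every countable~$\alpha$, some tree
has an $\alpha$-run.
\end{lem}

\begin{proof}
We construct the tree and the run from the root downwards. To every vertex~$v$ we
attach a finite play, consistent with the strategy, whose last position is the
set of all~$s$ such that $\tup{v,s}$ is a thread. At the root we take the empty
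play and give all states of~$I$ the clock~$\alpha$.

At a vertex~$v$, the strategy provides the label $t(v)$ and the sets $A(v,s)$.
Fix a direction~$i$ and let $F$ be as in the rules of the game. A pair
$\tup{s,e}\in F$ with $\tau:=\tau(v,s)$ \emph{offers} the ordinal~$\tau$ to the
target of~$e$ if $e$ is unmarked. It offers $\tau[\,|v|\,]$ if $e$ is marked and
$\tau>0$. In the remaining case it offers nothing. The threads at~$vi$ are given
by the states that receive an offer, and the clock of each is the largest offer
it receives. We extend the play by letting Pathfinder choose~$i$ and the set~$J$
of all pairs that make the largest offer to their target.

Conditions (R1)--(R3) hold by construction. Each branch of the tree yields an
infinite play. Along a followed trace of this play the clocks never increase, and
they decrease at every marked atom. Hence no followed trace has infinitely many
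marked atoms. Since Automaton wins the play, all its infinite traces are
accepting. This gives~(R4).
\end{proof}

\section{Walking automata}\label{sec:walk}

Next we describe the complements of the stages by an automaton. An induction can
inspect the whole tree, so this automaton has to move upwards as well. We can
arrange that it never does so after having moved down.

\begin{defi}
A \emph{walking automaton}~$\calA$ over~$\Gamma$ has a finite set~$Q$ of states, a
subset $D\subseteq Q$, two distinguished states $q_0\in Q$ and $\iota\in D$, and a
priority function $\Omega:Q\to\omega$. Each transition $\delta(q,a)$ is a
positive boolean combination of the atoms
\[
  \sX\,,\qquad (\up,p)\ \text{ for } p\in Q\,,\qquad
  (i,p)\ \text{ for } i\in\{0,1\} \text{ and } p\in D\,.
\]
If $q\in D$, no atom $(\up,p)$ occurs in $\delta(q,a)$.
\end{defi}

Let $t$ be a tree over~$\Gamma$, let $H\subseteq Q$ be a set of \emph{exits}, and
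let $Y$ be a set of vertices. These data define a parity game. In position
$\tup{v,q}$, Verifier chooses a set of atoms satisfying $\delta(q,t(v))$ and
Falsifier chooses one of them. The atom~$\sX$ ends the play, and Verifier wins if
$v\in Y$. The atom $(i,p)$ leads to $\tup{vi,p}$. The atom $(\up,p)$ leads to the
state~$p$ at the parent of~$v$. If $v$ is the root, it ends the play instead, and
Verifier wins if $p\in H$. Infinite plays are decided by the priorities of the
states. We write $W(t,H,Y)$ for Verifier's winning region. It is monotone in~$Y$.

For fixed $t$ and~$H$ we define, by recursion on~$\alpha$,
\[
  W_{<\alpha}:=\bigcap_{\beta<\alpha}W_\beta\,,\qquad
  Z^\alpha:=\{\,v\mid\tup{v,q_0}\in W_{<\alpha}\,\}\,,\qquad
  W_\alpha:=W(t,H,Z^\alpha)\,,
\]
where $W_{<0}$ is the set of all positions. When necessary we write
$W_\alpha(t,H)$. All three sequences are decreasing, and
$Z^\lambda=\bigcap_{\beta<\lambda}Z^\beta$ for limit ordinals~$\lambda$.

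We say that an atom \emph{holds at $\tup{v,\alpha}$} if choosing it at~$v$, in the
game for $Y=Z^\alpha$, leads to an immediate win for Verifier or to a position
in~$W_\alpha$. Then
\begin{equation}\label{eq:step}
  \tup{v,q}\in W_\alpha
  \quad\text{iff}\quad
  \text{the atoms that hold at $\tup{v,\alpha}$ satisfy $\delta(q,t(v))$.}
\end{equation}

Fix an induction~$\varphi$ over~$\Sigma$ and set
$\Gamma:=\Sigma\times\{\mathrm{root},0,1\}\times\{0,1\}$. We evaluate $\varphi$ on
a tree over~$\Gamma$ by ignoring the last two components. A vertex is
\emph{flagged} if its third component is~$1$. A tree~$t$ is \emph{proper} if
\begin{itemize}
\item the second component correctly states whether a vertex is the root, a
  $0$-successor or a $1$-successor, and
\item there is exactly one flagged vertex, and it belongs to~$\varphi_t^\infty$.
\end{itemize}
Being proper is $\MSO$-definable. Furthermore, $\cl\varphi>\alpha$ holds exactly
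when there is a proper tree whose flagged vertex is not in~$\varphi_t^\alpha$.

\begin{lem}\label{lem:normal}
One can compute a walking automaton such that, for all proper trees~$t$ and all
ordinals~$\alpha$,
\[
  \tup{\varepsilon,\iota}\in W_\alpha(t,\emptyset)
  \quad\text{iff}\quad
  \text{the flagged vertex is not in $\varphi_t^\alpha$.}
\]
\end{lem}

\begin{proof}
Let $\psi(Y,x)$ state that $\varphi(X,x)$ fails when $X$ is the complement
of~$Y$. Take a nondeterministic parity automaton recognising the triples
$\tup{t,Y,\{v\}}$ with $t\models\psi(Y,v)$. We write its transitions as
$\tup{p,c,y,z,p_0,p_1}$, where $c\in\Sigma$ and the bits $y$ and~$z$ indicate
membership in $Y$ and in~$\{v\}$. As $\psi$ is monotone in~$Y$, we have
$t\models\psi(Y,v)$ exactly when $\tup{t,Y',\{v\}}$ is accepted for some
$Y'\subseteq Y$.

The set~$D$ consists of the states of this automaton, with their priorities,
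and a new state~$\iota$ of priority~$1$. The remaining states of~$Q$ are~$q_0$ and
the pairs $\tup{r,i}$ of an old state and a direction. Their priorities are
irrelevant. Consider a letter $a=\tup{c,e,f}$. Let $[y]$ be~$\sX$ if $y=1$, and
$\top$ otherwise. Let $U(p)$ be the atom $(\up,\tup{p,e})$ if $e\in\{0,1\}$. If
$e=\mathrm{root}$, let $U(p)$ be $\top$ for the initial state~$p$ and $\bot$ for
all others. With disjunctions ranging over transitions, set
\begin{align*}
  \delta(p,a) &:= \bigvee_{\tup{p,c,y,0,p_0,p_1}}
      [y]\land(0,p_0)\land(1,p_1)\,,\\
  \delta(q_0,a) &:= \bigvee_{\tup{p,c,y,1,p_0,p_1}}
      [y]\land(0,p_0)\land(1,p_1)\land U(p)\,,\\
  \delta(\tup{r,i},a) &:= \bigvee_{\tup{p,c,y,0,p_0,p_1},\ p_i=r}
      [y]\land(1-i,p_{1-i})\land U(p)\,.
\end{align*}
Finally, $\delta(\iota,a):=\sX$ if $f=1$, and
$\delta(\iota,a):=(0,\iota)\lor(1,\iota)$ otherwise.

Let $t$ be proper. A strategy from $\tup{v,q_0}$ chooses one transition at every
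vertex: upwards along the path from~$v$ to the root, and downwards everywhere
else. It is winning exactly when these transitions form an accepting run on
$\tup{t,Y',\{v\}}$ for some $Y'\subseteq Y$. Hence
$\tup{v,q_0}\in W(t,\emptyset,Y)$ is equivalent to $t\models\psi(Y,v)$. By
induction, $Z^\alpha$ is the complement of~$\varphi_t^\alpha$. From
$\tup{\varepsilon,\iota}$, Verifier wins exactly when the flagged vertex belongs
to~$Y$, so the claim follows.
\end{proof}

The stages in a subtree depend on the rest of the tree through the states at the
parent of its root. Each of these states may stop being winning at a different
stage. The next lemma shows that, below a stage $\omega^{n+1}$, we can forget
these ordinals and keep a finite set of exits. It is the only place where the
shape of these stages matters.

\begin{lem}\label{lem:local}
Fix $t$ and~$H$, and let $\lambda=\omega^{n+1}$. Let $w$ be a successor of~$v$
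and $P:=\{\,p\mid\tup{v,p}\in W_{<\lambda}\,\}$. Then
\[
  \tup{w,q}\in W_{<\lambda}(t,H)
  \quad\text{implies}\quad
  \tup{\varepsilon,q}\in W_{<\lambda}(t|_w,P)\,.
\]
\end{lem}

\begin{proof}
We use primes for the sets associated with $t|_w$ and~$P$, and we identify the
vertices of~$t|_w$ with those of~$t$ below~$w$. Since $Q$ is finite, there is some
$\rho<\lambda$ such that $\tup{v,p}\notin W_\rho$ for all $p\notin P$. We show by
induction on~$\gamma$ that, for all vertices~$u$ of~$t|_w$ and all states~$p$,
\[
  \tup{u,p}\in W_{\rho+\gamma}
  \quad\text{implies}\quad
  \tup{u,p}\in W'_\gamma\,.
\]
The inductive hypothesis, applied to the state~$q_0$, shows that every vertex
of~$t|_w$ in $Z^{\rho+\gamma}$ belongs to~$Z'^{\,\gamma}$. Take a winning strategy
from $\tup{u,p}$ in the game for $Z^{\rho+\gamma}$ and use it in~$t|_w$. Plays
that stay in the subtree are still won. A play that leaves the subtree arrives
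at a position $\tup{v,p'}\in W_{\rho+\gamma}\subseteq W_\rho$. Then $p'\in P$, so
this play is won as well. This completes the induction.

As $\lambda$ is a power of~$\omega$, we have $\rho+\gamma<\lambda$ for all
$\gamma<\lambda$. The lemma follows.
\end{proof}

\section{The dichotomy}\label{sec:dich}

We now turn the walking automaton of Lemma~\ref{lem:normal} into a clocked
automaton~$\calB$. Its main states are
\[
  \sex(q,H)\quad\text{and}\quad\slim(q,H)\,,
  \qquad\text{for } q\in D \text{ and } H\subseteq Q\,.
\]
These are our profiles of subtrees. With clock~$\tau$, the state $\sex(q,H)$
asserts that $q$ is winning at stage~$\tau$ if the exits in~$H$ may be used. The
state $\slim(q,H)$ asserts the same for every stage below~$\tau$. At each vertex,
$\calB$ guesses a set~$P$ of states that are winning there at all stages
below~$\tau$, and it passes $P$ to the successors as their set of exits.

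Formally, let $H,P\subseteq Q$. We write $[\cdots]$ for the truth value $\top$
or~$\bot$ of a condition. For $q\in Q$, the formula $\Lim_{H,P}(q,a)$ is obtained
from $\delta(q,a)$ by the substitution
\[
  \sX\mapsto[q_0\in P]\,,\qquad
  (\up,p)\mapsto[p\in H]\,,\qquad
  (i,p)\mapsto\tup{i,\slim(p,P),0}\land\tup{i,\sex(p,P)}^*\,.
\]
For $q\in D$, the formula $\Ex_P(q,a)$ is obtained from $\delta(q,a)$ by
\[
  \sX\mapsto[q_0\in P]\,,\qquad
  (i,p)\mapsto\tup{i,\sex(p,P),\Omega(p)}\,.
\]
The transitions of~$\calB$ are
\begin{align*}
  \delta_\calB(\slim(q,H),a) &:= \bigvee_{P\ni q}\ \bigwedge_{p\in P}\Lim_{H,P}(p,a)\,,\\
  \delta_\calB(\sex(q,H),a) &:= \bigvee_{P}\
      \Bigl(\Ex_P(q,a)\land\bigwedge_{p\in P}\Lim_{H,P}(p,a)\Bigr)\,.
\end{align*}
In addition, $\calB$ contains a disjoint copy of a nondeterministic parity
automaton~$\calC$ for the set of proper trees, written with unmarked atoms. The
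initial states of~$\calB$ are $\sex(\iota,\emptyset)$ and the initial state
of~$\calC$.

The next two propositions compare~$\calB$ with~$\varphi$. There is an exponential
loss in the first one, but none in the second.

\begin{prop}\label{prop:complete}
If $t$ is proper and its flagged vertex is not in $\varphi_t^{\omega^{N+1}}$, then
$t$ is $N$-accepted by~$\calB$.
\end{prop}

\begin{proof}
Verifier wins from the initial state of~$\calC$ since $t$ is proper. By
Lemma~\ref{lem:normal}, it remains to prove the following claim for all trees~$t$
over~$\Gamma$, proper or not, all $H\subseteq Q$ and all $q\in D$:
\[
  \text{if } \tup{\varepsilon,q}\in W_{\omega^{n+1}}(t,H),
  \text{ then Verifier wins from } \tup{\varepsilon,\sex(q,H),n}\,.
\]
We use induction on~$n$. Set $\lambda:=\omega^{n+1}$, and fix a strategy~$\sigma$
that wins from $\tup{\varepsilon,q}$ in the game of the walking automaton
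for~$Z^\lambda$. Let
\[
  P_v:=\{\,p\mid\tup{v,p}\in W_{<\lambda}\,\}\,,\qquad
  H_\varepsilon:=H\,,\qquad H_{vi}:=P_v\,.
\]
Let $A_v$ be the set of atoms of the walking automaton that hold at
$\tup{v,\beta}$ for all $\beta<\lambda$. There are only finitely many atoms, so
$A_v$ is the set of atoms holding at $\tup{v,\beta}$ for one sufficiently large
$\beta<\lambda$. By~\eqref{eq:step}, $A_v$ satisfies $\delta(p,t(v))$ for every
$p\in P_v$. Furthermore,
\begin{itemize}
\item $\sX\in A_v$ implies $v\in Z^\lambda$, that is, $q_0\in P_v$;
\item $(\up,p)\in A_v$ implies $p\in H_v$;
\item $(i,p)\in A_v$ implies $p\in P_{vi}$.
\end{itemize}

Until a marked atom is chosen, Verifier keeps the play in positions of two kinds:
\begin{itemize}
\item $\tup{v,\slim(p,H_v),n}$ with $p\in P_v$;
\item $\tup{v,\sex(p,H_v),n}$, where the play so far corresponds to a play
  consistent with~$\sigma$ that ends in $\tup{v,p}$.
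\end{itemize}
In both cases he takes the disjunct for $P=P_v$. To satisfy the formulae
$\Lim_{H_v,P_v}(p',t(v))$ with $p'\in P_v$, he chooses the atoms substituted for
those $(i,p'')$ that belong to~$A_v$. This suffices by the three properties
above. To satisfy $\Ex_{P_v}(p,t(v))$, he adds the atoms substituted for the
atoms $(i,p'')$ chosen by~$\sigma$. This suffices too: if $\sigma$ chooses~$\sX$,
then $v\in Z^\lambda$ and $q_0\in P_v$. Every unmarked atom in the resulting set
leads again to a position of one of the two kinds.

An infinite play without marked atoms either stays in positions of the second
kind, or it eventually sees only the priority~$0$. In the first case it has the
priorities of a play consistent with~$\sigma$. So Verifier wins it in both cases.

Finally, suppose that Falsifier chooses a marked atom $\tup{i,\sex(p,P_v)}^*$.
Then $p\in P_{vi}$. If $n=0$, Verifier wins at once. Otherwise
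Lemma~\ref{lem:local} yields
$\tup{\varepsilon,p}\in W_{\omega^n}(t|_{vi},P_v)$, because $\omega^n<\lambda$.
By inductive hypothesis, Verifier wins from $\tup{vi,\sex(p,P_v),n-1}$.
\end{proof}

\begin{prop}\label{prop:sound}
If $\calB$ has an $\alpha$-run on~$t$, then $t$ is proper and its flagged vertex
is not in~$\varphi_t^\alpha$.
\end{prop}

\begin{proof}
By (R1), (R2) and~(R4), the threads in states of~$\calC$ provide an accepting run
of~$\calC$. Hence $t$ is proper. In the rest of the proof, $W_\beta$ and~$Z^\beta$
refer to~$t$ and the empty set of exits, and we only consider threads with a
state of the form $\sex(q,H)$ or $\slim(q,H)$. We call $H$ the set of exits of
the thread. The atoms chosen by such a thread satisfy one of the disjuncts of its
transition. We fix one and call the corresponding set~$P$ the \emph{guess} of the
thread.

A thread at~$v$ with exits~$H$ is \emph{$\beta$-good} if its clock is at
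least~$\beta$ and the atoms $(\up,p)$ with $p\in H$ hold at $\tup{v,\gamma}$ for
all $\gamma<\beta$. We prove the following statements by induction
on~$\beta\le\alpha$.
\begin{enumerate}
\item If $\tup{v,\sex(q,H)}$ is $\beta$-good, then $\tup{v,q}\in W_\beta$.
\item If $\tup{v,\slim(q,H)}$ is $\beta$-good and has clock $>\beta$, then
  $\tup{v,q}\in W_\beta$.
\item Suppose that a thread at~$v$ has clock $>\beta$, exits~$H$ and guess~$P$,
  and that the atoms $(\up,p)$ with $p\in H$ hold at $\tup{v,\beta}$. Then
  $\{v\}\times P\subseteq W_\beta$.
\end{enumerate}

Consider first any $\beta$-good thread at~$v$, with guess~$P$. Statement~(3) for
the ordinals below~$\beta$ gives $\{v\}\times P\subseteq W_{<\beta}$. This has two
consequences.
\begin{enumerate}
\item[($*$)] If $q_0\in P$, then $v\in Z^\beta$.
\item[($**$)] Every thread at a successor of~$v$ with exits~$P$ and clock at
  least~$\beta$ is $\beta$-good.
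\end{enumerate}

(1) We describe a strategy for Verifier in the game for~$Z^\beta$. In position
$\tup{v,q}$ he remembers a $\beta$-good thread $\tup{v,\sex(q,H)}$, with guess~$P$
say. He chooses those atoms of $\delta(q,t(v))$ whose substitutes in
$\Ex_P(q,t(v))$ are satisfied by the atoms of the thread. This is a legal move,
and it contains no upward atom since $q\in D$. If Falsifier picks~$\sX$, Verifier
wins by~($*$). If Falsifier picks $(i,p)$, then $\tup{vi,\sex(p,P)}$ is a
$\beta$-good thread by (R2) and~($**$), and Verifier continues with it. Infinite
plays are won by~(R4).

(2) Here the guess~$P$ contains~$q$, so the atoms of the thread satisfy
$\Lim_{H,P}(q,t(v))$. Verifier plays as in~(1), using this formula. Again there
are no upward atoms, and he wins if Falsifier picks~$\sX$. Suppose that Falsifier
picks $(i,p)$, and let $\tau>\beta$ be the current clock. By~(R2), there is a
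thread $\tup{vi,\slim(p,P)}$ with clock at least~$\tau$. By~(R3), there is a
thread $\tup{vi,\sex(p,P)}$ with clock at least $\tau[\,|v|\,]$.

Fix~$n$ with $\xi_n=\beta$. As long as $|v|<n$, Verifier continues with the first
thread, which is $\beta$-good by~($**$) and has clock $>\beta$. Once $|v|\ge n$,
we have $\tau[\,|v|\,]\ge\beta$ by~\eqref{eq:cofinal}. Then the second thread is
$\beta$-good, and $\tup{vi,p}\in W_\beta$ by~(1).

(3) The thread is $\beta$-good. Let $p\in P$. The atoms of the thread satisfy
$\Lim_{H,P}(p,t(v))$. By~\eqref{eq:step}, it suffices to check that every atom
whose substitute is satisfied holds at $\tup{v,\beta}$. For~$\sX$ this is~($*$).
For $(\up,p')$ it is the assumption on~$H$. For $(i,p')$, condition~(R2) provides
a thread $\tup{vi,\slim(p',P)}$ with clock $>\beta$. It is $\beta$-good by~($**$),
so $\tup{vi,p'}\in W_\beta$ by~(2).

This completes the induction. The thread $\tup{\varepsilon,\sex(\iota,\emptyset)}$
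is $\alpha$-good by~(R1). Hence $\tup{\varepsilon,\iota}\in W_\alpha$, and
Lemma~\ref{lem:normal} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute~$\calB$ and run the algorithm of Theorem~\ref{thm:clock}. Suppose that it
returns a number~$N$ such that no tree is $N$-accepted. By
Proposition~\ref{prop:complete}, the flagged vertex of every proper tree belongs
to $\varphi_t^{\omega^{N+1}}$. Hence $\cl\varphi\le\omega^{N+1}$. Otherwise, there
is a tree with an $\alpha$-run for every countable~$\alpha$. By
Proposition~\ref{prop:sound}, $\cl\varphi>\alpha$ for all these~$\alpha$, so
$\cl\varphi=\omega_1$.
\end{proof}

\section{Applications}\label{sec:appl}

Theorem~\ref{thm:main} improves any countable bound to one below~$\omega^\omega$.
Here are two situations where a countable bound is available for general
reasons.

\begin{cor}
\textup{(a)} On a regular tree, every induction closes before
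stage~$\omega^\omega$.

\textup{(b)} Let $\prec$ be a binary relation on vertices that is defined by a
formula of weak $\MSO$ and that is well-founded on every tree over~$\Sigma$. Then
one can compute a number~$n$ such that the height of~$\prec$ is at
most~$\omega^n$ on every tree.
\end{cor}

\begin{proof}
(a) A regular tree~$t$ is the only model of some sentence~$\chi$. Thus
$\cl{\varphi\land\chi}=\cl\varphi_t<\omega_1$.

(b) Relate the pairs $\tup{t,u}$ and $\tup{t,v}$ if $u\prec v$ holds in~$t$. This
is a well-founded Borel relation on a Polish space. Every analytic well-founded
relation on a Polish space has countable height~\cite[Theorem~31.1]{Kec95}.
Therefore the induction $\forall y\,(y\prec x\to y\in X)$, whose length on a tree
is the height of~$\prec$, has a countable closure ordinal.
\end{proof}

The theorem also transfers to structures that can be defined in trees. An
\emph{interpretation}~$\calI$ is a list of $\MSO$-formulae that define, in every
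tree~$t$, the universe and the relations of a structure $\calI(t)$. Inductions and
their stages are defined on such structures as they are on trees.

\begin{cor}\label{cor:interpretation}
Let $\calI$ be an interpretation and $\varphi$ an induction over its signature.
The supremum of the lengths of~$\varphi$ on the structures $\calI(t)$ is either
below~$\omega^\omega$ or equal to~$\omega_1$, and it is decidable which.
\end{cor}

\begin{proof}
Substitute the defining formulae for the relations in~$\varphi$, and relativise
the quantifiers and the variable~$x$ to the universe. The result is an induction
whose stages on~$t$ are those of~$\varphi$ on $\calI(t)$.
\end{proof}

In particular, this applies to the countable structures of tree-width at most~$k$
over a finite relational signature. Up to isomorphism, these are the structures
produced by a single interpretation, which decodes a tree decomposition
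(see~\cite{Cou89}).

We come to the question from the introduction. The \emph{two-way $\mu$-calculus}
extends the modal $\mu$-calculus by modalities for the converses of the
accessibility relations~\cite{Var98}. A formula $\varphi(X)$ that is positive
in~$X$ has stages $\varphi^\alpha$ and a least fixed point $\varphi^\infty$ in
every Kripke structure. Its \emph{closure ordinal} is the least~$\alpha$ such that
$\varphi^\alpha=\varphi^\infty$ in all Kripke structures, of any cardinality.
Such an ordinal need not exist.

\begin{thm}
The countable closure ordinals of the two-way $\mu$-calculus are exactly the
ordinals below~$\omega^\omega$. It is decidable whether a given formula has a
countable closure ordinal.
\end{thm}

\begin{proof}
Milanese and Venema~\cite{MV19} proved that every ordinal below~$\omega^\omega$ is
the closure ordinal of a two-way formula. For the other claims, fix $\varphi(X)$.
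Only finitely many propositions and actions occur in it.

We let each tree~$t$ over a suitable alphabet encode a Kripke structure $K(t)$
with universe $(0^*1)^*$. The label of a vertex lists the propositions that hold
there. For a vertex $w0^n1$ with $w\in(0^*1)^*$, the label also states whether
there is an edge between $w$ and $w0^n1$ and, if so, its action and its
orientation. There are no other edges. The map~$K$ is an interpretation, and the
standard translation of~$\varphi$ into $\MSO$ is positive in~$X$. Let $\gamma$ be
the supremum of the lengths of~$\varphi$ on the structures $K(t)$. By
Corollary~\ref{cor:interpretation}, we can decide whether $\gamma<\omega^\omega$
or $\gamma=\omega_1$.

If $\gamma=\omega_1$, then $\varphi$ has no countable closure ordinal. If
$\gamma<\omega^\omega$, Lemma~\ref{lem:countable} below shows that
$\varphi^\gamma=\varphi^\infty$ in every Kripke structure. So $\gamma$ is the
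closure ordinal of~$\varphi$.
\end{proof}

\section{Conclusion}

We have determined the possible closure ordinals of monadic $\MSO$-inductions on
labelled binary trees: they are the ordinals below~$\omega^\omega$, together
with~$\omega_1$. This settles the countable closure ordinals of the two-way
$\mu$-calculus. The proof combines a finite-memory argument for one-way automata
with the observation that, below a stage~$\omega^{n+1}$, a subtree depends on its
surroundings only through a finite set of exits.

Two questions are not answered here. First, our algorithm gives an upper bound
$\omega^n$ but not the closure ordinal itself. Lemma~\ref{lem:local} discards an
initial segment of the stages, so computing the Cantor normal form would require
finer profiles. Second, we do not distinguish two-way formulae with an
uncountable closure ordinal from those with none. We conjecture that every
closure ordinal of the two-way $\mu$-calculus is below~$\omega_1^\omega$.

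\appendix
\section{Countable models}

The following L\"owenheim--Skolem argument is routine. A version for the one-way
calculus appears in~\cite{NPS26}. We include a proof since we need it with
backward modalities and for a prescribed stage.

\begin{lem}\label{lem:countable}
Let $\varphi(X)$ be a two-way formula that is positive in~$X$, and let $\alpha$ be
a countable ordinal. If some Kripke structure has a point in
$\varphi^\infty\setminus\varphi^\alpha$, then so does one of the
structures~$K(t)$.
\end{lem}

\begin{proof}
Let $w$ be such a point in a structure~$M$, and let $Z^\beta$ be the complement of
$\varphi^\beta$ in~$M$. Let $\psi(Y)$ be the negation normal form of
$\neg\varphi(\neg Y)$. It is positive in~$Y$. Fix positional strategies for
Verifier, winning on his whole winning region, in the evaluation game of
$\mu X.\varphi$ and in the evaluation games of $\psi(Z^\beta)$ for $\beta<\alpha$.
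These are countably many strategies. Hence there is a countable induced
substructure $M_0\subseteq M$ that contains~$w$ and is closed under the moves
they prescribe at forward and backward diamonds.

In~$M_0$ these strategies can still be played, and Falsifier has no new moves. So
they still win. In particular, $w$ belongs to the least fixed point computed
in~$M_0$. By induction on $\beta\le\alpha$, using the monotonicity of~$\psi$, no
point of $Z^\beta\cap M_0$ belongs to the $\beta$-th stage computed in~$M_0$. Thus
$w\in\varphi^\infty\setminus\varphi^\alpha$ also holds in~$M_0$.

Now unravel $M_0$ from~$w$, using all finite paths that traverse edges in either
direction. The map sending a path to its last point is a bisimulation for both
forward and backward modalities. By induction it preserves all stages. The
unravelling is a countable tree whose edges carry an action and an orientation.
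It is therefore isomorphic to the connected component of~$\varepsilon$ in some
$K(t)$, and the other components do not affect the stages on this one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL25}
B.~Afshari, G.~Barlucchi, and G.~E. Leigh,
\emph{The limit of recursion in state-based systems}, arXiv:2511.02594.

\bibitem{AL13}
B.~Afshari and G.~E. Leigh,
\emph{On closure ordinals for the modal $\mu$-calculus},
in Proc.\ CSL 2013, LIPIcs~23, pp.~30--44.

\bibitem{Blu20}
A.~Blumensath, \emph{Regular tree algebras},
Logical Methods in Computer Science, 16(1) (2020), article~16.

\bibitem{BOW14}
A.~Blumensath, M.~Otto, and M.~Weyer,
\emph{Decidability results for the boundedness problem},
Logical Methods in Computer Science, 10(3) (2014).

\bibitem{Boj15}
M.~Boja\'nczyk, \emph{Star height via games}, in Proc.\ LICS 2015, pp.~214--219.

\bibitem{BL69}
J.~R. B\"uchi and L.~H. Landweber,
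\emph{Solving sequential conditions by finite-state strategies},
Transactions of the American Mathematical Society, 138 (1969), pp.~295--311.

\bibitem{Cou89}
B.~Courcelle,
\emph{The monadic second-order logic of graphs, II: Infinite graphs of bounded width},
Mathematical Systems Theory, 21 (1989), pp.~187--221.

\bibitem{Cza10}
M.~Czarnecki,
\emph{How fast can the fixpoints in modal $\mu$-calculus be reached?},
in Proc.\ Fixed Points in Computer Science (FICS), 2010.

\bibitem{Del04}
C.~Delhomm\'e, \emph{Automaticit\'e des ordinaux et des graphes homog\`enes},
Comptes Rendus Math\'ematique, 339 (2004), pp.~5--10.

\bibitem{GS19}
M.~J. Gouveia and L.~Santocanale, \emph{$\aleph_1$ and the modal $\mu$-calculus},
Logical Methods in Computer Science, 15(4) (2019), article~1.

\bibitem{Kec95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{MV19}
G.~C. Milanese and Y.~Venema,
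\emph{Closure ordinals of the two-way modal $\mu$-calculus},
in Proc.\ WoLLIC 2019, Springer.

\bibitem{NPS26}
D.~Niwi\'nski, P.~Parys, and M.~Skrzypczak,
\emph{A dichotomy theorem for ordinal ranks in MSO},
Logical Methods in Computer Science, 22(3) (2026), article~8.

\bibitem{SW16}
M.~Skrzypczak and I.~Walukiewicz,
\emph{Deciding the topological complexity of B\"uchi languages},
in Proc.\ ICALP 2016, LIPIcs~55.

\bibitem{Tho97}
W.~Thomas, \emph{Languages, automata, and logic},
in Handbook of Formal Languages, vol.~3, Springer, 1997, pp.~389--455.

\bibitem{Var98}
M.~Y. Vardi, \emph{Reasoning about the past with two-way automata},
in Proc.\ ICALP 1998, LNCS~1443, pp.~628--641.

\end{thebibliography}

\end{document}
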